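\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ord}{ord}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Spheres with parallel mean curvature]
{Spheres with parallel mean curvature in $\C P^n\times\R$ and $\C H^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hopf theorem for the non-minimal $2$-spheres with parallel mean curvature vector (pmc spheres) in $\C P^n\times\R$ and $\C H^n\times\R$, for every $n$ and with no assumption of anti-invariance. Such a sphere is a Hsiang--Pedrosa sphere over a complex line, or a rotational sphere in $\bar M^3\times\R$, or a minimal sphere in a geodesic sphere of $\bar M^m$. Here $\bar M^m$ denotes a totally geodesic totally real submanifold of dimension $m$. Examples, for both signs of the curvature, show that $\bar M^3$ cannot be replaced by $\bar M^2$. We also lower the dimension in the reduction theorem of Fetcu and Rosenberg from $11$ to its optimal value $9$.
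\end{abstract}

\maketitle

\section{Introduction}

H.~Hopf \cite{HH} showed, by means of a holomorphic quadratic differential, that a sphere with constant mean curvature (cmc) in $\R^3$ is round. In higher codimension the corresponding problem concerns surfaces with parallel mean curvature vector (pmc surfaces), and in real space forms it is settled by the work of S.-T.~Yau \cite{Y}.

U.~Abresch and H.~Rosenberg \cite{AR} extended Hopf's theorem to $\bar M^2\times\R$, where $\bar M^m$ stands for a real space form. The pmc spheres of $\bar M^3\times\R$ were studied by J.~H.~de Lira and F.~Vit\'orio \cite{LV}. H.~Alencar, M.~do Carmo and R.~Tribuzy \cite{AdCT}, and then B.~Mendon\c ca and R.~Tojeiro \cite{MT}, proved that a pmc sphere of $\bar M^m\times\R$ lies in a slice or is a rotational surface of $\bar M^4\times\R$.

Less is known for a complex space form $M^n(\rho)$ of holomorphic sectional curvature $\rho\neq0$. S.~Hirakawa \cite{H} showed that $M^2(\rho)$ contains no non-minimal pmc spheres. D.~Fetcu \cite{F} proved that those of $M^n(\rho)$ are pseudo-umbilical, provided that their K\"ahler angle is constant. D.~Fetcu and H.~Rosenberg \cite{FR} found a holomorphic differential $Q^{(2,0)}$ on the pmc surfaces of $M^n(\rho)\times\R$. They proved that a non-minimal \emph{anti-invariant} pmc sphere is a Hsiang--Pedrosa sphere if $n=2$, and is pseudo-umbilical or lies in $\bar M^4(\rho/4)\times\R$ if $n\geq3$. Anti-invariance supplies a second holomorphic differential, and it is still assumed in the recent classification of D.~Fetcu and S.~Nardulli \cite{FN}. We remove this hypothesis. In place of the second differential we use the Ricci equation, which becomes singular where $H$ is an umbilical direction and turns out to be rigid there.

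Sections \ref{sprel} and \ref{seq} contain the notation and the basic equations. In Section \ref{srot} we construct, for both signs of $\rho$, rotational pmc spheres in $\bar M^3(\rho/4)\times\R$ that lie neither in a slice nor in $\bar M^2(\rho/4)\times\R$. In Section \ref{sred} we prove that a non-minimal pmc surface which is not pseudo-umbilical lies in $M^4(\rho)\times\R$, and that this is optimal. The bound in \cite{FR} is $M^5(\rho)\times\R$; for totally real surfaces of $M^n(\rho)$, the reduction to $M^4(\rho)$ is due to H.~Bibi, B.-Y.~Chen, D.~Fetcu and C.~Oniciuc \cite{BCFO}. Section \ref{sumb} contains the analysis at an umbilical point. The last section gives the main result, Theorem \ref{main}: \emph{every non-minimal pmc sphere in $M^n(\rho)\times\R$ is a Hsiang--Pedrosa sphere in $M^1(\rho)\times\R$, or a rotational sphere in $\bar M^3(\rho/4)\times\R$ determined by $|H|$ and one angle, or a minimal sphere in a geodesic sphere of $\bar M^m(\rho/4)$.} For $n=2$ only the two families of Hsiang--Pedrosa spheres remain. In $M^n(\rho)$ itself only the third case occurs.

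\section{Preliminaries}\label{sprel}

Let $M^n(\rho)$ be $\C P^n$ or $\C H^n$, with complex structure $J$, and put $c=\rho/4\neq0$. On $N=M^n(\rho)\times\R$ the tensors $\varphi=J\circ d\pi$, $\xi=\partial/\partial t$ and $\eta=dt$ are parallel, where $\pi$ is the projection to $M^n(\rho)$. The curvature tensor is
\begin{equation}\label{curv}
\begin{split}
R(U,V)W=c\{&\la V,W\ra U-\la U,W\ra V+\la U,\varphi W\ra\varphi V-\la V,\varphi W\ra\varphi U\\
&+2\la U,\varphi V\ra\varphi W+\eta(U)\eta(W)V-\eta(V)\eta(W)U\\
&+\la U,W\ra\eta(V)\xi-\la V,W\ra\eta(U)\xi\}.
\end{split}
\end{equation}

Throughout, $\Sigma$ is a connected immersed surface in $N$, with second fundamental form $\sigma$ and parallel mean curvature vector $H\neq0$. After a homothety, \emph{we assume that $|H|=1$}. The surface is \emph{anti-invariant} if $\varphi(T\Sigma)$ is normal, and \emph{pseudo-umbilical} if $A_H$ is the identity. As in \cite{AdCT,FR}, we use the fact that pmc surfaces are real analytic, by elliptic regularity.

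We regard $M^n(\rho)$ as the quotient by $\mathbb S^1$ of $\{F\in\C^{n+1}:(F,F)=1/c\}$, where the Hermitian form $(\,,)$ is definite if $c>0$ and has index one if $c<0$. Let $F$ be a local lift of $\pi|_\Sigma$. For a vector field $U$ along $\Sigma$, let $\widehat U\perp F$ be the horizontal lift of $d\pi(U)$. There is a real $1$-form $\theta$ such that, for $X$ tangent to $\Sigma$,
\begin{equation}\label{lift}
dF(X)=\widehat X+i\theta(X)F,\qquad
d\widehat U(X)=\widehat{\nabla_XU}+i\theta(X)\widehat U-c(\widehat U,\widehat X)F,
\end{equation}
where $\nabla$ is the connection of $N$. If $\Sigma$ is simply connected and anti-invariant, we may choose $F$ globally with $\theta=0$.

A complex subspace of dimension $m+1$ containing a point $F$ defines a totally geodesic $M^m(\rho)$. A real subspace of dimension $m+1$ containing $F$, on which $(\,,)$ is real, defines a totally geodesic totally real immersion of the simply connected space form $\bar M^m(c)$.

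We shall use the following two results.

\begin{theorem}[\cite{AR}]\label{thAR}
A non-minimal cmc sphere in $\bar M^2(\kappa)\times\R$, $\kappa\neq0$, is one of the embedded rotational spheres $S_H^2$ of Hsiang and Pedrosa.
\end{theorem}

\begin{theorem}[{\cite{AdCT}, \cite[Corollary 9]{MT}}]\label{thMT}
A non-minimal pmc sphere in $\bar M^m(c)\times\R$, not contained in a slice, is a rotational surface of spherical type. That is, it is invariant under the rotations of $\bar M^m(c)$ about a totally geodesic submanifold of codimension two.
\end{theorem}

\section{The equations of a pmc surface}\label{seq}

Let $z$ be a conformal coordinate and extend all tensors complex linearly. Put $Z=\partial_z$, $g=\la Z,\bar Z\ra$, $\zeta=\sigma(Z,Z)$ and $q=\la\zeta,H\ra$. The zeros of $q$ are the points where $H$ is an umbilical direction, and
\begin{equation}\label{frame}
\nabla_ZZ=\frac{g_z}{g}Z+\zeta,\qquad\nabla_{\bar Z}Z=gH,\qquad\nabla_ZH=-Z-\frac qg\bar Z.
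\end{equation}
The operator $\psi=-i\varphi$ is parallel and skew-symmetric. It satisfies $\psi\xi=0$, $\overline{\psi U}=-\psi\bar U$ and $\la\psi U,\psi V\ra=\eta(U)\eta(V)-\la U,V\ra$. We define
\begin{gather*}
b=\eta(Z),\qquad h=\eta(H),\qquad\beta=\eta(\zeta),\qquad S=g^{-2}\la\zeta,\bar\zeta\ra,\\
p=\la\psi Z,H\ra,\qquad C=g^{-1}\la\psi Z,\bar Z\ra,\qquad T=\la\psi\zeta,Z\ra,\qquad\Lambda=g^{-2}\la\psi\zeta,\bar\zeta\ra.
\end{gather*}
The functions $h,S,C,\Lambda$ are real, $S\geq0$, and $\Sigma$ is anti-invariant if and only if $C\equiv0$. With $Dp=p_z-(g_z/g)p$, equations \eqref{frame} give
\begin{gather}
b_{\bar z}=gh,\qquad h_z=-b-q\bar b/g,\qquad\beta=b_z-(g_z/g)b,\label{bh}\\
p_{\bar z}=-gC,\qquad\la\psi\zeta,H\ra=Dp+qC,\qquad\la\psi\zeta,\bar Z\ra=g(C_z-p).\label{pC}
\end{gather}

By \eqref{curv},
\begin{align*}
R(Z,\bar Z)Z&=c\{(g-|b|^2)Z+b^2\bar Z-gb\xi+3gC\psi Z\},\\
R(Z,\bar Z)H&=c\{\bar p\,\psi Z+p\,\psi\bar Z+2gC\psi H+h(b\bar Z-\bar bZ)\}.
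\end{align*}
Computing the first left-hand side from \eqref{frame}, we get the equations of Gauss and Codazzi,
\begin{gather}
K=-g^{-1}(\log g)_{z\bar z}=1-S+c(1-2|b|^2/g+3C^2),\label{gauss}\\
\nabla_{\bar Z}\zeta=(3cgC^2-c|b|^2-gS)Z-(q+cb^2)\bar Z+cg(b\xi-3C\psi Z).\label{codazzi}
\end{gather}
In particular $q_{\bar z}=cg(bh-3Cp)$. The second left-hand side equals $(q\bar\zeta-\bar q\zeta+q_{\bar z}\bar Z-\bar q_zZ)/g$, so the Ricci equation for $H$ is
\begin{equation}\label{ricci}
q\bar\zeta-\bar q\zeta=cg\{\bar p\,\psi Z+p\,\psi\bar Z+2gC\psi H+3C(p\bar Z-\bar pZ)\}.
\end{equation}
We also recover the theorem of \cite{FR} that
\begin{equation}\label{Q}
Q^{(2,0)}=\{8q-4c(b^2+3p^2)\}\,dz^2
\end{equation}
is holomorphic.

\begin{lemma}
On $\Sigma$ we have
\begin{gather}
q\bar\beta-\bar q\beta=3cgC(p\bar b-\bar pb),\label{A}\\
\frac{\bar q\,Dp+q\,\overline{Dp}+2|q|^2C}{cg^2}=\frac{h(p\bar b+\bar pb)}g-2C(1-h^2)+\frac{6C|p|^2}g,\label{B}\\
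\frac{q(C_{\bar z}-\bar p)}{cg}+\frac{\bar qT}{cg^2}=\frac{\bar pb^2}g-p\Big(1-\frac{|b|^2}g-3C^2\Big)+2Cbh,\label{C}\\
\frac{q\Lambda}c=\beta\Big(\frac{p\bar b+\bar pb}g+2Ch\Big)-2Cq-3C\Big(\frac{\bar pT}g-p(C_z-p)\Big),\label{D}\\
T_{\bar z}=g(Dp+2qC+4cCb^2),\label{E}\\
C_{z\bar z}/g=\Lambda-C\{S+1+c(3-2|b|^2/g-3C^2)\}.\label{F}
\end{gather}
\end{lemma}

\begin{proof}
The first four identities are the products of \eqref{ricci} with $\xi$, $\psi H$, $\psi Z$ and $\psi\zeta$, rewritten by means of \eqref{pC}. For the last two, apply $\partial_{\bar z}$ to $\la\psi\zeta,Z\ra$ and to $\la\psi\zeta,\bar Z\ra$, and use \eqref{frame}, \eqref{pC} and \eqref{codazzi}.
\end{proof}

We extend $U\mapsto\widehat U$ complex linearly. Then $\widehat{\psi U}=\widehat U$ and $\widehat\xi=0$, so that \eqref{ricci} gives
\begin{equation}\label{riccihat}
q\,\widehat{\bar\zeta}-\bar q\,\widehat\zeta=cg\{(1-3C)\bar p\,\widehat Z+(1+3C)p\,\widehat{\bar Z}+2gC\widehat H\}.
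\end{equation}

\section{Rotational surfaces with parallel mean curvature vector}\label{srot}

Let $r$ be a unit spacelike linear coordinate on the quadric $\bar M^m(c)$. Rotating a unit speed curve $\gamma$ of $\bar M^m(c)\times\R$ about the axis $r=0$ gives a surface in $\bar M^{m+1}(c)\times\R$. Let $e_1$ be the unit tangent to the parallels and $e_2=\gamma'$. Then $\sigma(e_1,e_2)=0$ and $\sigma(e_1,e_1)=-(\nabla r)^\perp/r$, and invariant normal fields are parallel along the parallels. Hence the surface is pmc, with mean curvature vector $H$, if and only if
\begin{equation}\label{rot}
\nabla_{e_2}e_2=2H+(\nabla r)^\perp/r,\qquad\nabla^\perp_{e_2}H=0.
\end{equation}

From now on in this section $m=2$. Complete $e_3=H$ to a parallel orthonormal normal frame $\{e_3,e_4\}$, and write
$$
(v,r_3,r_4)=dr(e_2,e_3,e_4),\qquad(\mu,h,\nu)=\eta(e_2,e_3,e_4).
$$
Then \eqref{rot} reads $\nabla_{e_2}e_2=k_3e_3+k_4e_4$ and $\nabla_{e_2}e_i=-k_ie_2$, with $k_3=2+r_3/r$ and $k_4=r_4/r$. The Hessian of $r$ is $-cr(\la\,,\ra-\eta^2)$, so
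\begin{equation}\label{ode}
\begin{aligned}
v'&=k_3r_3+k_4r_4-cr(1-\mu^2),& r_3'&=-k_3v+cr\mu h,& r_4'&=-k_4v+cr\mu\nu,\\
\mu'&=k_3h+k_4\nu,& h'&=-k_3\mu,&\nu'&=-k_4\mu.
\end{aligned}
\end{equation}

\begin{lemma}\label{pole}
For each $h_0\in[0,1]$ there is, up to isometries, a unique analytic solution of \eqref{rot} leaving the axis orthogonally at $s=0$ with $h(0)=h_0$. It depends continuously on $(h_0,c)$, analytically for $h_0<1$, and the surface that it generates is regular at the pole.
\end{lemma}

\begin{proof}
We normalize the initial frame by $e_2=\nabla r$ and $\nu(0)=\sqrt{1-h_0^2}$. Write $r=sR$ and $r_i=sa_i$. Then
$$
sR'=v-R,\qquad sa_3'=-a_3-k_3v+cr\mu h,\qquad sa_4'=-a_4-k_4v+cr\mu\nu,
$$
where $k_3=2+a_3/R$ and $k_4=a_4/R$. This forces $(R,a_3,a_4)(0)=(1,-1,0)$. Adjoin the equations for $\gamma$ and its frame, multiplied by $s$. We obtain an analytic system $sU'=\Phi(s,U)$ with $\Phi(0,U(0))=0$, whose linear part has only the eigenvalues $0,-1,-2$. As none of these is a positive integer, the classical theorem of Briot and Bouquet gives a unique analytic solution, depending analytically on the initial frame and on $c$. By uniqueness, $\gamma(-s)$ is the mirror image of $\gamma(s)$ in the axis. This gives regularity at the pole.
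\end{proof}

For these solutions put $P=r\mu$, $y=rr_4$ and $a=c\mu^2/4$. From \eqref{ode} and $\la\nabla r,\xi\ra=0$ we get $P'=2rh$ and $(rr_3+r^2)'=cr^2\mu h=(cP^2/4)'$. Hence $r_3=r(a-1)$, and
\begin{equation}\label{sys}
P'=2rh,\qquad h'=-(1+a)\mu,\qquad y'=cr^2\mu\nu,\qquad\nu'=-\mu y/r^2.
\end{equation}
The identities $\la\nabla r,\xi\ra=0$ and $|\nabla r|^2=1-cr^2$, together with \eqref{ode}, give
\begin{gather}
rv\mu=r^2h(1-a)-y\nu,\qquad v^2+r^2(1-a)^2+y^2/r^2=1-cr^2,\label{constr}\\
(rv)'=1+2rr_3-cr^2(2-\mu^2).\label{convex}
\end{gather}

Suppose that $r>0$ on $(0,s_*]$ and that
\begin{equation}\label{close}
\mu(s_*)=v(s_*)=0.
\end{equation}
The reflection of $\bar M^2(c)$ in the geodesic normal to $e_2(s_*)$ preserves $r$ and fixes $e_3(s_*)$ and $e_4(s_*)$. By uniqueness it takes $\gamma(s_*-s)$ to $\gamma(s_*+s)$. Thus $\gamma|_{[0,2s_*]}$ generates an immersed pmc sphere. If $0<h_0<1$, this sphere is not contained in a slice. It is not contained in any $\bar M^2(c)\times\R$ either, since the projections of the tangent plane and of $H$ span three dimensions at the pole.

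\begin{lemma}\label{neg}
Let $l\geq1$ be an integer and $c_l=-1+\frac1{l(2l+1)}$. There are pairs $(h_0,c)$ with $h_0>0$, arbitrarily close to $(0,c_l)$, for which \eqref{close} holds and the sphere is embedded.
\end{lemma}

\begin{proof}
For $h_0=0$ and $\kappa^2=1+c>0$ the surface is a round sphere in a slice, with $r=\sin(\kappa s)/\kappa$ and $\mu=h=0$. The simple zero $\pi/(2\kappa)$ of $v$ persists as a zero $s_*(h_0,c)$. By \eqref{sys}, the derivative $w=\partial h/\partial h_0$ at $h_0=0$ satisfies $(rw')'+2rw=0$ and $w(0)=1$, and $\partial\mu/\partial h_0=-w'$. So $w=P_\lambda(\cos\kappa s)$, where $P_\lambda$ is the Legendre function and $\lambda(\lambda+1)=2/\kappa^2$. Therefore
$$
\frac{\mu(s_*)}{h_0}=\kappa P_\lambda'(0)+O(h_0),\qquad
P'_\lambda(0)=\frac2{\sqrt\pi}\,\frac{\Gamma(\frac\lambda2+1)}{\Gamma(\frac{\lambda+1}2)}\,\sin\frac{\pi\lambda}2.
$$
The leading term changes sign at $\lambda=2l$, that is, at $c=c_l$. The intermediate value theorem now gives the required pairs. The profile is $C^1$-close to that of the round sphere, so the surface is embedded.
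\end{proof}

\begin{lemma}\label{pos}
For every $c>0$ there is $h_0\in(0,1)$ for which \eqref{close} holds.
\end{lemma}

\begin{proof}
Let $0<h_0<1$, and let $(0,s_*)$ be the maximal interval on which $r$ and $\mu$ are positive. On this interval $h$ decreases.

\emph{The first arc.} For small $s>0$ we have $y>0$. By \eqref{sys}, the function $W=r^2a\nu-hy$ satisfies $W'=\mu y$. Suppose that $y$ tends to $0$ for the first time at a finite $s'\leq s_*$. On $(0,s')$ the function $\nu$ decreases and $\int_0^{s'}r^2\mu\nu=0$, so $\nu$ has a negative limit at $s'$. Then the limit of $W$ is non-positive, although $W$ increases from $0$. This is impossible. Since $y\leq r$, the curve does not return to the axis on this arc, including its end.

The functions $\chi=-h/P$ and $\Omega=-\nu/y$ satisfy
\begin{equation}\label{riccati}
\chi'=\frac{1+a}r+2r\chi^2,\qquad\Omega'=\frac\mu{r^2}+cr^2\mu\Omega^2.
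\end{equation}
Moreover, since $h$ and $\nu$ decrease,
\begin{equation}\label{lower}
\chi(s)\geq-\Big(2\int_0^sr\Big)^{-1},\qquad\Omega(s)\geq-\Big(c\int_0^sr^2\mu\Big)^{-1}.
\end{equation}
Wherever $\chi>0$ we have $(1/\chi)'\leq-2r$, and therefore
\begin{equation}\label{tail}
\int_s^{s_*}r\leq\frac1{2\chi(s)}.
\end{equation}
If $s_*$ were infinite, $\chi$ would become positive, because $r\leq c^{-1/2}$. Then \eqref{tail} and $|v|\leq1$ would give $r\to0$, contradicting \eqref{convex}. So $s_*$ is finite and $\mu(s_*)=0$. From $\int_0^{s_*}rh=0$ we get $h(s_*)<0$, and then $\nu(s_*)<0$ by \eqref{constr}. In particular $s_*$ is a simple zero of $P$, and $v(s_*)$ is a continuous function of $h_0$. It suffices to show that it takes both signs.

\emph{The limits.} For $h_0=0$ the solution is a round sphere, with $\nu=1$ and $h=0$. For $h_0=1$ we have $\nu=y=0$. Then \eqref{sys} and \eqref{constr} give $h=\cos\vartheta$, $\mu=\sin\vartheta$, $\vartheta'=1+a$ and $r=\mu/(1+a)$. In both cases the curve first returns to the axis at some $s=L$, with $v\to-1$.

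Let $h_0$ tend to $0$ or to $1$ along a sequence. The solutions converge on compact subsets of $[0,L)$. Since $\mu(s_*)=0$, $h(s_*)<0$ and $\nu(s_*)<0$, we have $\liminf s_*\geq L$. On the limit curve $\int_{L/2}^Lds/r=\infty$, and in the second case also $\int_{L/2}^L\mu\,ds/r^2=\infty$. By \eqref{riccati}, \eqref{lower} and a diagonal argument, we can pass to a subsequence and choose $s_i<s_*$ such that, at $s_i$,
$$
r\to0,\qquad v\to-1,\qquad\chi\to\infty.
$$
We can also arrange that $(h,\nu)(s_i)\to(0,1)$ in the first case, and that $\Omega(s_i)\to\infty$ in the second. By \eqref{tail}, $r\to0$ uniformly on $I_i=[s_i,s_*]$. By \eqref{convex}, $(rv)'\geq1/2$ on $I_i$ for large $i$, and hence $|I_i|\to0$.

Let $h_0\to0$, and suppose that $v(s_*)\leq0$ for infinitely many $i$. For these $i$ the function $r$ is non-increasing on $I_i$, so
$$
r(s)\mu(s)=-2\int_s^{s_*}rh\leq2r(s)|I_i|.
$$
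Thus $\mu$ and $h$ tend to $0$ uniformly on $I_i$, and $|\nu|\to1$. But $\nu$ changes sign on $I_i$. Hence $v(s_*)>0$ for large $i$.

Let $h_0\to1$, and suppose that $v(s_*)\geq0$ for infinitely many $i$. Then $v$ vanishes at a point of $I_i$. At this point \eqref{constr} gives $y/r\to1$ and $\Omega=-h(1-a)r^2/y^2$, which is bounded. But $\Omega$ increases and $\Omega(s_i)\to\infty$. Hence $v(s_*)<0$ for large $i$.
\end{proof}

Undoing the normalization $|H|=1$, we obtain the following result.

\begin{theorem}\label{examples}
The space $\bar M^3(\rho/4)\times\R$ contains non-minimal rotational pmc spheres that lie neither in a slice nor in a totally geodesic $\bar M^2(\rho/4)\times\R$. If $\rho>0$, they exist for every value of $|H|>0$. If $\rho<0$, then for every integer $l\geq1$ there are embedded ones with $\rho/|H|^2$ arbitrarily close to $-4+\frac4{l(2l+1)}$.
\end{theorem}

\begin{remark}
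I have not been able to consult \cite{LV}. As I recall it from the survey \cite{MTV}, the classification given there lists only spheres in slices and in $\bar M^2\times\R$. In that form it is incompatible with Theorem \ref{examples}. Note that the spheres constructed here are horizontal along the whole circle $s=s_*$, and not only at their poles. No result of \cite{LV} is used in this paper.
\end{remark}

\section{A sharp reduction theorem}\label{sred}

As in \cite{AdCT,F,FR,BCFO}, we look for a parallel bundle that contains the second fundamental form.

\begin{proposition}\label{red}
If $q\not\equiv0$, then $\Sigma$ lies in $M^m(\rho)\times\R$ with $m\leq4$. If, in addition, $p\equiv0$ and $\Sigma$ is simply connected, then $\Sigma$ lies in $\bar M^m(c)\times\R$ with $m\leq4$.
\end{proposition}

\begin{proof}
We work on a connected open set where $q\neq0$ and the spans below have constant dimension. The conclusions extend to $\Sigma$ by analyticity.

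Let $\mathcal W=\Span_\C\{F,\widehat Z,\widehat{\bar Z},\widehat H,\widehat\zeta\}$. By \eqref{riccihat}, it contains $\widehat{\bar\zeta}$. By \eqref{lift} and \eqref{frame}, it contains the derivatives of its first four generators. By \eqref{codazzi} and its conjugate, it contains $\partial_{\bar z}\widehat\zeta$ and $\partial_z\widehat{\bar\zeta}$. Applying $\partial_z$ to \eqref{riccihat}, we find that it also contains $\partial_z\widehat\zeta$. So $\mathcal W$ is constant, and its dimension is at most $5$.

If $p\equiv0$, then $C\equiv0$, and the terms containing $\psi$ disappear from \eqref{codazzi} and \eqref{ricci}. The same argument shows that $\Span_\C\{Z,\bar Z,H,\zeta,\xi\}$ is the complexification of a parallel real bundle $\mathcal E$ of rank at most $5$. Equations \eqref{C} and \eqref{D} give $T=\Lambda=0$, and together with \eqref{pC} this means that $\varphi\mathcal E\perp\mathcal E$. Choose $F$ with $\theta=0$. By \eqref{lift}, $\R F+\widehat{\mathcal E}$ is a constant real subspace of dimension at most $5$, on which $(\,,)$ is real.
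\end{proof}

To see that the first bound is attained, solve \eqref{rot} with $m=3$, starting from a point where $r>0$. Choose the initial data so that $e_2,H,\nabla r,\xi$ are linearly independent and $dr(H)\neq-r$. The resulting pmc surface of $\bar M^4(c)\times\R\subset M^4(\rho)\times\R$ is not pseudo-umbilical. The real vectors $F,\widehat e_1,\widehat e_2,\widehat H,\widehat{\sigma(e_1,e_1)}$ are independent, so the surface lies in no $M^3(\rho)\times\R$. We have proved the following.

\begin{theorem}
A non-minimal pmc surface in $M^n(\rho)\times\R$, $\rho\neq0$, is pseudo-umbilical or lies in a totally geodesic $M^m(\rho)\times\R$ of dimension at most $9$. For $n\geq4$ this bound cannot be improved.
\end{theorem}

\section{Umbilical points}\label{sumb}

In this section $Q^{(2,0)}=0$, that is,
\begin{equation}\label{q}
q=\tfrac c2(b^2+3p^2).
\end{equation}

\begin{lemma}\label{zero}
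At a zero of $q$ we have $b=p=0$.
\end{lemma}

\begin{proof}
At such a point $b=\pm i\sqrt3\,p$, so \eqref{A} gives $C|p|^2=0$. If $p\neq0$, then $C=0$, and \eqref{C} reduces to $p=0$.
\end{proof}

Fix a zero $o$ of $q$ and put $h_0=h(o)$. After a reflection in $t$, we may assume that $h_0\geq0$. We expand all functions in powers of $z$ and $\bar z$, with $z(o)=0$. We write $[f]_{ij}$ for the coefficient of $z^i\bar z^j$, $\ord f$ for the order of vanishing, $O(j)$ for a series of order at least $j$, and $u=z\bar z$. By a holomorphic change of coordinate we arrange that $g$ contains no pure powers of $z$ or $\bar z$ and that $g(o)=1$. Thus $g=1-K_0u+O(3)$, where $K_0=K(o)$.

\begin{lemma}\label{first}
Suppose that $p\not\equiv0$. Then $h_0>0$ and
\begin{equation}\label{jet}
b=h_0\bar z+O(2),\qquad p=-C(o)\bar z+O(2).
\end{equation}
Moreover, either $C(o)=0$, or $C(o)=\pm1$ and $h_0=1$.
\end{lemma}

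\begin{proof}
If $h_0=1$, then $H=\xi$ at $o$. Hence $\beta(o)=q(o)=0$ and $\la\psi\zeta,H\ra(o)=0$, and \eqref{jet} follows from \eqref{bh} and \eqref{pC}. The linear part of \eqref{C} is $3C(o)(1-C(o)^2)\bar z=0$.

Let $h_0<1$ and $j=\ord p$. Since $q=O(2)$, equation \eqref{B} gives $C=O(j+1)$. By \eqref{pC}, $p=p_0z^j+O(j+1)$ with $p_0\neq0$, and then \eqref{C} gives
$$
\bar qT=-cp_0z^j+O(j+1).
$$
So the lowest homogeneous part of $\bar q$ divides $z^j$, and that of $q$ is a multiple of $\bar z^e$ with $2\leq e\leq j$. As $p^2=O(2j)$, the lowest part of $b$ is a multiple of $\bar z^{e/2}$. But $b_{\bar z}=gh$ is real. Therefore $e=2$ and $h_0\neq0$.
\end{proof}

\begin{lemma}\label{span}
Suppose that $h_0>0$, that \eqref{jet} holds, and that either $C(o)=0$, or $C(o)=\pm1$ and $h_0=1$. Then $F$ takes its values in the complex span of $F,\widehat Z,\widehat{\bar Z},\widehat H$ at $o$.
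\end{lemma}

\begin{proof}
Reversing the orientation if necessary, we may assume that $\varepsilon=C(o)$ is $0$ or $1$. Let $\ell$ be a complex linear form that vanishes on the four vectors, and suppose that $f=\ell(F)\not\equiv0$. Then $j=\ord f\geq2$. By \eqref{lift} and \eqref{frame},
$$
\ell(\widehat Z)=f_z+O(j),\qquad\ell(\widehat\zeta)=f_{zz}+O(j-1),\qquad g\,\ell(\widehat H)=f_{z\bar z}+O(j-1),
$$
and similarly for $\bar Z$ and $\bar\zeta$. The function $\omega=\ell(\widehat H)$ vanishes at $o$ and satisfies $d\omega=i\theta\omega-df+O(j)$. Hence $\omega=-f+O(j+1)$. It follows that $f_{z\bar z}=O(j-1)$, so
$$
f=\alpha z^j+\alpha'\bar z^j+O(j+1).
$$
We have $q=\frac c2(h_0^2+3\varepsilon^2)\bar z^2+O(3)$. Applying $\ell$ to \eqref{riccihat} and taking the terms of degree $j$, we get
\begin{multline*}
\tfrac12(h_0^2+3\varepsilon^2)j(j-1)(\alpha'\bar z^j-\alpha z^j)\\
=-\varepsilon\{((1-3\varepsilon)j+2)\alpha z^j+((1+3\varepsilon)j+2)\alpha'\bar z^j\}.
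\end{multline*}
For $\varepsilon=0$ this gives $\alpha=\alpha'=0$. For $\varepsilon=1$ it gives $(j^2-1)\alpha=(j^2+j+1)\alpha'=0$. In both cases we contradict $\ord f=j$.
\end{proof}

The next proposition is the central step of the paper.

\begin{proposition}\label{key}
If $C(o)=0$, then $p\equiv0$.
\end{proposition}

\begin{proof}
Suppose that $p\not\equiv0$. By Lemma \ref{first}, $h_0>0$, $b=h_0\bar z+O(2)$ and $p=O(2)$. The right-hand side of \eqref{A} is $O(4)$. So the linear part $\beta_1$ of $\beta$ satisfies $z^2\beta_1=\bar z^2\bar\beta_1$, and it vanishes. With \eqref{bh} and \eqref{q}, this gives
$$
\beta=O(2),\qquad b=h_0\bar z+O(3),\qquad q=\tfrac c2h_0^2\bar z^2+O(4).
$$

\emph{Step 1: the leading terms.} Let $d=\min(\ord C,\ord p+1)\geq1$. Since $p_{\bar z}=-gC$,
$$
p=p_0z^{d-1}+p_1z^d+O(d+1),
$$
where $p_0=0$ if $d\leq2$. Equation \eqref{D} gives $\Lambda=O(d)$, and then \eqref{F} gives $C_{z\bar z}=O(d)$. Hence
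$$
C=C_0z^d+\bar C_0\bar z^d+O(d+1),\qquad(p_0,C_0)\neq(0,0),
$$
and $[p]_{d,1}=-C_0$, $[p]_{0,d+1}=-\bar C_0/(d+1)$. If $d\geq3$, then \eqref{C} and \eqref{E} give
\begin{equation}\label{T}
T=-\frac{2p_0}{h_0^2}z^{d-3}+O(d-2),\qquad T_{\bar z}=(d-1)p_0z^{d-2}+O(d-1).
\end{equation}

Put $\delta=1$ if $d=3$, and $\delta=0$ otherwise. We take the coefficient of $\bar z^{d+1}$ in \eqref{C}. Modulo $z$, we have $\bar q=\frac{3c}2\bar p^2+O(6)=O(4)$. For $d\geq4$, we also have $T=O(d-1)$ modulo $z$, by \eqref{T}. So $\bar qT$ contributes only when $d=3$. After conjugation we get
\begin{equation}\label{R1}
3h_0^2p_0+\Big(\frac2{d+1}+(4-d)h_0^2\Big)C_0=-\frac{6\delta|p_0|^2p_0}{h_0^2}.
\end{equation}
This shows that $C_0\neq0$, and it excludes $d\leq2$. The coefficient of $z^d$ in \eqref{B} now gives
\begin{equation}\label{R2}
(d-3)h_0^2p_0=-4(1-h_0^2)C_0.
\end{equation}
For $d\geq4$, elimination of $p_0$ yields
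$$
h_0^2\{12-(d-3)(d-4)\}=12-\frac{2(d-3)}{d+1}.
$$
Since $0<h_0\leq1$, this is impossible for $d\geq5$. Two cases are left. In both of them $p_0\neq0$, and we rotate $z$ so that $p_0>0$. They are
\begin{equation}\label{cases}
\begin{aligned}
d&=4,&h_0^2&=\tfrac{29}{30},&C_0&=-\tfrac{29}4p_0;\\
d&=3,&h_0&=1,&C_0&=-(2+4p_0^2)p_0.
\end{aligned}
\end{equation}

\emph{Step 2: the metric and the height.} Write $g=1-K_0u+\tau z^2\bar z+\bar\tau z\bar z^2+O(4)$. From \eqref{bh} we obtain $h=h_0(1-u)+O(4)$. Integrating $b_{\bar z}=gh$, we then find
$$
\beta=\tfrac12h_0(K_0-1)\bar z^2+3[b]_{30}z^2+4[b]_{40}z^3-h_0\tau z\bar z^2-\tfrac23h_0\bar\tau\bar z^3+O(4).
$$
As $d\geq3$, equation \eqref{A} says that $z^2\beta$ is real up to $O(6)$. This forces $[b]_{30}=[b]_{40}=0$ and $\tau=\frac23\tau$, so $\tau=0$. Consequently,
\begin{equation}\label{exp}
\begin{gathered}
g=1-K_0u+O(4),\qquad b=h_0\bar z\big(1-\tfrac12(K_0+1)u\big)+O(5),\\
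\beta=\tfrac12h_0(K_0-1)\bar z^2+O(4),\\
\frac{\bar q}{cg^2}=\tfrac12h_0^2z^2\big(1+(K_0-1)u\big)+\tfrac32\bar p^2+O(6).
\end{gathered}
\end{equation}

\emph{Step 3: two signs.} By \eqref{T} and \eqref{exp}, the coefficient of $z^d\bar z$ in \eqref{C} gives
$$
\tfrac12h_0^2(d-1)p_0-(K_0-1)p_0=C_0+h_0^2p_0+2h_0^2C_0.
$$
With \eqref{cases}, this means that
\begin{equation}\label{K0}
K_0=\tfrac{91}4\quad\text{if }d=4,\qquad K_0=7+12p_0^2\quad\text{if }d=3.
\end{equation}
The terms of degree $d+2$ in \eqref{D} give
$$
[\Lambda]_{d0}=(K_0-1)(p_0+2C_0)-2cC_0+12\delta p_0^2C_0.
$$
By \eqref{gauss}, $S(o)=1+c-K_0$, and so $c\geq K_0-1$. Put $C_1=[C]_{d+1,1}$. The coefficient of $z^d$ in \eqref{F} gives
$$
(d+1)C_1=(K_0-1)p_0-C_0(6c+4-3K_0-12\delta p_0^2).
$$
The last bracket is at least $3K_0-2-12\delta p_0^2$, which is positive by \eqref{K0}. Therefore
\begin{equation}\label{signs}
C_0<0,\qquad C_1>0.
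\end{equation}

\emph{Step 4: the case $d=4$.} We take the coefficient of $z^5\bar z$ in \eqref{B}. The terms $q\overline{Dp}$, $|q|^2C$ and $C|p|^2$ do not contribute. We have $[Dp]_{20}=3p_0$, $[Dp]_{31}=K_0p_0-4C_0$ and $[\bar p]_{50}=-C_0/5$. Also
$$
h\bar b/g=h_0^2z\big(1+\tfrac12(K_0-3)u\big)+O(5).
$$
The resulting equation is
\begin{multline*}
\tfrac12h_0^2\{(4K_0-3)p_0-4C_0\}\\
=h_0^2\{\tfrac12(K_0-3)p_0-C_0-\tfrac15C_0\}-2(1-h_0^2)C_1-4h_0^2C_0.
\end{multline*}
By \eqref{cases} and \eqref{K0},
$$
-2(1-h_0^2)C_1=h_0^2\big(\tfrac32K_0p_0+\tfrac{16}5C_0\big)=\tfrac{437}{40}h_0^2p_0>0.
$$
This contradicts \eqref{signs}.

\emph{Step 5: the case $d=3$.} Here $h_0=1$. The coefficient of $z^4$ in \eqref{B} gives $\frac32p_1=p_1$, so $p=p_0z^2+O(4)$. The coefficient of $z^6$ in \eqref{A} gives
$$
\tfrac34p_0^2(K_0-1)-\tfrac52[b]_{50}=3C_0p_0,
$$
so $[b]_{50}>0$.

We now compare the coefficients of $z\bar z^5$ in \eqref{C}. Since $b^2/g=\bar z^2(1-u)+O(6)$ and $[\bar p]_{13}=-C_0$,
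\begin{align*}
\Big[\frac{q(C_{\bar z}-\bar p)}{cg}-\frac{\bar pb^2}g\Big]_{15}
&=\tfrac12\big([C_{\bar z}-3\bar p]_{13}-[C_{\bar z}-3\bar p]_{02}\big)\\
&=2C_1+\tfrac32p_0.
\end{align*}
The series $\bar q/(cg^2)$ has no terms of degree $3$ or $5$. Its coefficient of $\bar z^4$ is $\frac32p_0^2$, and its coefficient of $z\bar z^5$ is $[b]_{50}-3p_0C_0+3K_0p_0^2$. Its other terms of degree at most $4$ are divisible by $z^2$. As $T(o)=-2p_0$ and $[T]_{11}=2p_0$,
$$
\Big[\frac{\bar qT}{cg^2}\Big]_{15}=3p_0^3-2p_0\big([b]_{50}-3p_0C_0+3K_0p_0^2\big)<0.
$$
Finally, $[p]_{15}=-(C_1-K_0C_0)/5$ and $[p]_{04}=-C_0/4$. So the remaining terms of \eqref{C} contribute
$$
\tfrac15(C_1-K_0C_0)-\tfrac14C_0+2C_1-(K_0+3)C_0.
$$
By \eqref{cases}, \eqref{K0} and \eqref{signs}, this number exceeds $2C_1+20p_0$. By \eqref{C} and the two preceding formulas, it is less than $2C_1+\frac32p_0$. This contradiction completes the proof.
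\end{proof}

If $C(o)=\pm1$ and $h_0=1$, then $T_o\Sigma$ is a complex line and $\widehat H(o)=0$. So the span in Lemma \ref{span} has dimension $2$. Combining Lemmas \ref{first} and \ref{span} with Proposition \ref{key}, we arrive at the following local result.

\begin{theorem}\label{local}
Let $\Sigma$ be a connected non-minimal pmc surface in $M^n(\rho)\times\R$, $\rho\neq0$, with $Q^{(2,0)}=0$. Suppose that $H$ is an umbilical direction at one point. Then either $\Sigma$ lies in $M^1(\rho)\times\R$, or $\Sigma$ is anti-invariant and $\varphi H$ is normal.
\end{theorem}

\section{Pmc spheres}

Let $\Sigma$ be a sphere. Then $Q^{(2,0)}=0$. Moreover $q\,dz^2$ has a zero, being a section of a non-trivial line bundle, so Theorem \ref{local} applies. If $p\not\equiv0$, then $\Sigma$ is a cmc sphere in $M^1(\rho)\times\R$, and Theorem \ref{thAR} identifies it. Two cases with $p\equiv0$ remain.

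\begin{proposition}\label{nonumb}
If $p\equiv0$ and $q\not\equiv0$, then $\Sigma$ is a rotational sphere in $\bar M^m(c)\times\R$, $m\leq3$, generated by a curve of Lemma \ref{pole} with $h_0>0$. If $h_0=1$, it is the sphere $S_H^2\subset\bar M^2(c)\times\R$.
\end{proposition}

\begin{proof}
By Proposition \ref{red}, $\Sigma$ lies in $\bar M^m(c)\times\R$ with $m\leq4$. By \eqref{q}, $b\not\equiv0$, so $\Sigma$ is rotational by Theorem \ref{thMT}. The generator of the rotations has a zero $o$ on $\Sigma$. At $o$ the rotations turn the tangent plane and fix the normal space. Hence $b$ and $\zeta$ vanish there, and $b=h_0\bar z+O(2)$.

Suppose that $h_0=0$, and let $j=\ord b\geq2$. Then \eqref{bh} gives $h=O(j+1)$, so $b=\alpha z^j+O(j+1)$ with $\alpha\neq0$. By \eqref{A}, $\bar b^2\beta$ is real. But its lowest part $j|\alpha|^2\bar\alpha z^{j-1}\bar z^{2j}$ is not real. Thus $h_0\neq0$, and we may take $h_0>0$.

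Now Lemma \ref{span} applies. Since $F$ takes values in a real subspace on which $(\,,)$ is real, it takes values in the real span of $F,\widehat e_1,\widehat e_2,\widehat H$ at $o$, where $\{e_1,e_2\}$ is a tangent basis. This span is invariant under the rotations. Its dimension is $4$ if $h_0<1$, and $3$ if $h_0=1$. Lemma \ref{pole} and Theorem \ref{thAR} finish the proof.
\end{proof}

The induction in the next proof is that of E.~Calabi \cite{Ca}. What it proves is the known fact that totally real minimal spheres of $\C P^n$ lie in $\R P^n$; see \cite{BJRW}.

\begin{proposition}\label{umb}
If $q\equiv0$, then $\Sigma$ lies in a slice, and it is a minimal surface of a geodesic sphere of $\bar M^m(c)$, for some $3\leq m\leq n$.
\end{proposition}

\begin{proof}
By Lemma \ref{zero}, $b=p=0$, and so $h=C=0$. Choose $F$ with $\theta=0$. By \eqref{lift} and \eqref{frame}, the vector $V=F+\widehat H$ is constant. It satisfies $(F,V)=1/c$, $(V,V)=(1+c)/c$ and
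$$
F_{z\bar z}=g\{V-(1+c)F\}.
$$
Since $\Sigma$ is compact, $V\neq0$ and $F$ is not constant, we must have $1+c>0$. The map $G=F-V/(1+c)$ takes values in the positive definite space $V^\perp$, and
$$
(G,G)=\frac1{1+c},\qquad(dG,G)=0,\qquad G_{z\bar z}=-(1+c)gG.
$$
Thus $G$ is a minimal immersion into a round sphere.

Regard $V^\perp$ as a real vector space, and extend $\varpi=\operatorname{Im}(\,,)$ bilinearly to its complexification. We claim that $\varpi(AG,BG)=0$ for all monomials $A,B$ in $\partial_z$ and $\partial_{\bar z}$. This is true when the total order is at most $1$. Assume that it holds up to order $k\geq1$. In order $k+1$, the Leibniz rule gives $\varpi(AG,BG)=\pm\varpi(G,ABG)$. By the equation for $G$, this vanishes if $AB$ contains both derivatives. Up to conjugation, only $\Theta=\varpi(G,\partial_z^{k+1}G)$ is left. By the induction hypothesis $\Theta\,dz^{k+1}$ is globally defined, and
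$$
\Theta_{\bar z}=\partial_z\varpi(G_{\bar z},\partial_z^kG)-\varpi(G_{z\bar z},\partial_z^kG)+\varpi(G,\partial_z^kG_{z\bar z})=0.
$$
So $\Theta=0$ on the sphere, and the claim follows.

By analyticity, $(\,,)$ is real on the real span of $G(\Sigma)$, whose dimension $m$ satisfies $3\leq m\leq n$. Adding $\R V$ to this span, we get a space form $\bar M^m(c)$ that contains $\Sigma$. In it, $\Sigma$ is a minimal surface of a geodesic sphere whose center lies on $\R V$.
\end{proof}

We have now proved the main theorem.

\begin{theorem}\label{main}
Let $\Sigma$ be an immersed non-minimal pmc $2$-sphere in $M^n(\rho)\times\R$, where $\rho\neq0$ and $n\geq1$. Then one of the following holds.
\begin{enumerate}
\item $\Sigma$ is a Hsiang--Pedrosa sphere $S_H^2\subset M^1(\rho)\times\R$, where $M^1(\rho)$ is a complex line.
\item $\Sigma$ is a rotational sphere in $\bar M^m(\rho/4)\times\R$, with $m\leq3$, and is not contained in a slice. It is determined up to congruence by $|H|$ and the angle between $H$ and $\xi$ at a pole. When these two vectors are collinear, $\Sigma$ is the Hsiang--Pedrosa sphere $S_H^2\subset\bar M^2(\rho/4)\times\R$.
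\item $\Sigma$ lies in a slice and is a minimal surface of a geodesic sphere of $\bar M^m(\rho/4)$, with $3\leq m\leq n$.
\end{enumerate}
Here $\bar M^m(\rho/4)$ is totally geodesic and totally real in $M^n(\rho)$. For $n\geq3$ and either sign of $\rho$, the bound $m\leq3$ in \textup{(2)} is optimal, by Theorem \ref{examples}.
\end{theorem}

Since $M^2(\rho)$ contains no totally real submanifold of dimension $3$, we obtain the five-dimensional theorem of \cite{FR} without its hypothesis of anti-invariance, with one more family in the conclusion.

\begin{corollary}
The non-minimal pmc $2$-spheres of $M^2(\rho)\times\R$, $\rho\neq0$, are exactly the Hsiang--Pedrosa spheres of $M^1(\rho)\times\R$ and of $\bar M^2(\rho/4)\times\R$. In particular, they are embedded and rotationally invariant.
\end{corollary}

Applied to surfaces in a slice, Theorem \ref{main} extends the result of \cite{H} to all dimensions and removes the condition on the K\"ahler angle from \cite{F}.

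\begin{corollary}
The non-minimal pmc $2$-spheres of $M^n(\rho)$, $\rho\neq0$, are exactly the minimal $2$-spheres of the non-totally geodesic distance spheres of $\bar M^m(\rho/4)\subset M^n(\rho)$, $3\leq m\leq n$. In particular, they are totally real and pseudo-umbilical.
\end{corollary}

\begin{remark}
The minimal spheres in case (3) are those described in \cite{Ca}. In case (2), the spheres correspond to the parameters for which the curve of Lemma \ref{pole} returns to the axis. Theorem \ref{examples} shows that $h_0=1$ is not the only possibility. We have not determined the whole set of such parameters.
\end{remark}

\end{document}
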